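\documentclass[12pt]{elsarticle}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsfonts,amssymb,amsthm,amsmath}

\makeatletter
\def\ps@pprintTitle{%
   \let\@oddhead\@empty
   \let\@evenhead\@empty
   \def\@oddfoot{\reset@font\hfil\thepage\hfil}
   \let\@evenfoot\@oddfoot
}
\makeatother

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\rank}{{\mathrm{rank}}}
\newcommand{\gf}{{\mathrm{GF}}}
\newcommand{\PG}{{\mathrm{PG}}}
\newcommand{\PGL}{{\mathrm{PGL}}}
\newcommand{\cB}{{\mathcal{B}}}
\newcommand{\C}{{\mathcal{C}}}
\newcommand{\bD}{{\mathbb{D}}}
\newcommand{\bc}{{\mathbf{c}}}
\newcommand{\be}{{\mathbf{e}}}
\newcommand{\bw}{{\mathbf{w}}}
\newcommand{\bz}{{\mathbf{z}}}

\begin{document}

\begin{frontmatter}

\title{A Short Proof of the Classification of Linear Codes Invariant under $\PGL_2(\gf(2^m))$}
\author{Claude}
\date{Autonomous unpublished manuscript}

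\begin{abstract}
The group $\PGL_2(\gf(2^m))$ permutes the $2^m+1$ points of the projective line.
Ding, Tang and Tonchev proved that it leaves only four linear codes of this length over $\gf(2^h)$ invariant:
the zero code, the repetition code, and their duals.
Our first aim is to prove this theorem with a single sum.
If a codeword has different entries in positions $0$ and $\infty$, then its images under the maps
$x\mapsto ax$ and $x\mapsto a/x$ add up to a codeword of weight two, and the theorem follows at once.
No cyclic codes, field extensions or representation theory are needed.
Our second aim is to show that a variant of this sum works for every prime power $q$ and over every abelian group:
an additive code invariant under $\PGL_2(\gf(q))$ is invariant under all permutations of its $q+1$ coordinates.
The $p$-ranks of the invariant designs follow for all primes $p$.
\end{abstract}

\end{frontmatter}

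\section{Introduction}\label{sec:intro}

Let $\bD=(X,\cB)$ be an incidence structure whose blocks are $k$-subsets of a $v$-set $X$.
It is a $t$-$(v,k,\lambda)$ design if each $t$-subset of $X$ lies in the same number $\lambda>0$ of blocks.
For a prime $p$, the characteristic vectors of the blocks span a linear code over $\gf(p)$, whose dimension is the
\emph{$p$-rank} $\rank_p(\bD)$.
Every automorphism of $\bD$ preserves this code.
In the other direction, if a $t$-transitive group preserves a code, then the supports of the codewords of any weight
$k\ge t$ that occurs form a $t$-design.
It is therefore useful to know all codes invariant under a given multiply transitive group.

Ding, Tang and Tonchev \cite[Theorem 11]{DTT} found these codes over $\gf(2^h)$ for the $3$-transitive group
$\PGL_2(\gf(q))$, $q=2^m$, acting on the projective line.
They are the zero code, the whole space, the repetition code $\C_1$ and its dual $\C_1^\perp$.
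Their proof transfers the action to the $(q+1)$-th roots of unity in $\gf(q^2)$, with the help of the classification of
sharply $3$-transitive groups. It then treats an invariant code as a cyclic code, lifts it to an extension field,
and determines its defining set from the polynomial expansions of powers of a linear fractional transformation.
Liu, Ding, Mesnager, Tang and Tonchev \cite{LDMTT} extended the classification to $q=p^m$ and codes over $\gf(p^h)$.

The classification also follows from older work in representation theory.
The code $\C_1^\perp$ is the Steinberg module of $\PGL_2(\gf(q))$, which is irreducible over a field $F$ exactly when
$q+1\neq 0$ in $F$ (Steinberg \cite{St57}; see also \cite[Section 2]{Geck}).
Modular permutation modules of $2$-transitive groups, in all characteristics, were studied by Klemm \cite{Klemm} and
Mortimer \cite{Mortimer}; a recent account in the language of codes is given in \cite[Section 3]{DFV}.

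The shortest earlier proof known to us is the standard proof of Steinberg's theorem, specialized to the projective line
(compare \cite[Section 1]{PS}). For a code not contained in $\C_1$ it has the following steps.
\begin{enumerate}
\item[(a)] Find a codeword whose entries away from $\infty$ have a nonzero sum. This is usually done by first
reducing to subcodes of $\C_1^\perp$.
\item[(b)] Add its images under the translations $x\mapsto x+b$. The result is a codeword of weight $q$ that is
constant away from $\infty$. (Alternatively, obtain this word inside $\C_1^\perp$ from the fixed-vector lemma for
$p$-groups in characteristic $p$.)
\item[(c)] Subtract two different images of this word to get a codeword of weight two.
\item[(d)] Observe that the images of the latter span $\C_1^\perp$.
\end{enumerate}

Our first aim is to give a more direct proof (Section \ref{sec:even}, Theorem \ref{thm:main}).
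We keep the classical idea of summing over a subgroup, and the final step (d), but we sum over the stabilizer of a
\emph{pair} of points. This one sum replaces (a), (b) and (c).
It needs only two unequal entries of a codeword, and its value already has weight two.
The $2$-ranks found in \cite[Theorem 12]{DTT} are recovered in Theorem \ref{thm:2-rank}.

Our second aim is to remove the hypotheses on $q$ and on the alphabet at almost no extra cost.
This is done in Section \ref{sec:general}, which is not needed for Theorem \ref{thm:main}.
Theorem \ref{thm:general} contains the classification of \cite{LDMTT}. It also covers the fields over which the
Steinberg module is reducible, and codes that are only closed under subtraction.
Over fields the statement is known from \cite{Mortimer}, and our contribution is the proof.
We have not met the two sums used below elsewhere, although we know \cite{Klemm,Mortimer} only through later accounts.

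\section{Preliminaries}

\subsection{The projective line and its group}

Let $q$ be a prime power and put $X=\PG(1,q)=\gf(q)\cup\{\infty\}$.
The group $\PGL_2(\gf(q))$ consists of the permutations $x\mapsto (ax+b)/(cx+d)$ of $X$ with
$a,b,c,d\in\gf(q)$ and $ad\neq bc$.
For $a\in\gf(q)^*$, the map $x\mapsto ax$ fixes $0$ and $\infty$, and the map $x\mapsto a/x$ interchanges them.
The translations $x\mapsto x+b$ fix $\infty$ and are transitive on the other points, while $x\mapsto 1/x$ moves
$\infty$. Hence the group is $2$-transitive.

\subsection{Invariant codes}

A linear code of length $q+1$ over a field $F$ is a subspace $\C$ of $F^X$.
The \emph{image} of $\bc=(c_x)_{x\in X}$ under a permutation $\pi$ of $X$ is $\bc^\pi=(c_{\pi(x)})_{x\in X}$.
We call $\C$ \emph{invariant} under a group $G$ of permutations if $\bc^\pi\in\C$ whenever $\bc\in\C$ and $\pi\in G$.

The repetition code $\C_1$ is the line of constant vectors, and $\C_1^\perp$ is the hyperplane of vectors whose entries
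sum to zero. Write $\be_u$ for the unit vector at $u\in X$.
The differences $\be_u-\be_v$ span $\C_1^\perp$, because each $\bz\in\C_1^\perp$ equals
$\sum_{u\in\gf(q)}z_u(\be_u-\be_\infty)$.

\section{Invariant linear codes in characteristic two}\label{sec:even}

In this section we prove the theorem of Ding, Tang and Tonchev and apply it to designs.

\begin{theorem}\label{thm:main}
Let $q=2^m$ and $F=\gf(2^h)$, where $m,h\ge 1$.
The linear codes of length $q+1$ over $F$ invariant under $\PGL_2(\gf(q))$ are precisely
$\{\mathbf 0\}$, $\C_1$, $\C_1^\perp$ and $F^X$.
\end{theorem}

\begin{proof}
These four codes are invariant under every permutation. Conversely, let $\C$ be an invariant code.
If all its codewords are constant, then $\C$ is $\{\mathbf 0\}$ or $\C_1$.
Otherwise, by $2$-transitivity, some $\bc\in\C$ has $c_0\neq c_\infty$.
Adding the images of $\bc$ under all the maps $x\mapsto ax$ and $x\mapsto a/x$ gives the codeword $\bw$ with entries
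\begin{equation}\label{eq:sum}
w_x=\sum_{a\in\gf(q)^*}\left(c_{ax}+c_{a/x}\right)=
\begin{cases}
c_0+c_\infty, & \text{if } x\in\{0,\infty\},\\
0, & \text{otherwise.}
\end{cases}
\end{equation}
Indeed, in the first case there is an odd number $q-1$ of terms, each equal to $c_0+c_\infty$.
In the second case $ax$ and $a/x$ both run through $\gf(q)^*$, so the entries cancel in pairs.
As $c_0+c_\infty\ne0$, the code $\C$ contains $\be_0+\be_\infty$, and by $2$-transitivity it contains every
$\be_u+\be_v$. These vectors span the hyperplane $\C_1^\perp$, so $\C$ is $\C_1^\perp$ or $F^X$.
\end{proof}

The $2$-ranks of the invariant designs are deduced as in \cite{DTT}.

\begin{theorem}\label{thm:2-rank}
Let $q=2^m$ and $1\le k\le q$. Let $\cB$ be a nonempty family of $k$-subsets of $X$ invariant under
$\PGL_2(\gf(q))$. Then $(X,\cB)$ has $2$-rank $q$ for even $k$, and $q+1$ for odd $k$.
\end{theorem}

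\begin{proof}
The binary code spanned by the blocks is invariant and contains a nonconstant vector.
By Theorem \ref{thm:main} it is $\C_1^\perp$ or $\gf(2)^X$. It lies in $\C_1^\perp$ exactly when $k$ is even.
\end{proof}

\section{Invariant codes for arbitrary $q$ and arbitrary alphabets}\label{sec:general}

From now on $q$ is any prime power and $A$ is any abelian group.
An \emph{additive code} over $A$ is a subgroup of $A^X$, and invariance is defined as before.
For $\alpha\in A$ and distinct $u,v\in X$, we write $\alpha(\be_u-\be_v)$ for the vector with $\alpha$ at $u$,
$-\alpha$ at $v$, and $0$ elsewhere.

With a minus sign in place of the plus sign, the sum in (\ref{eq:sum}) equals
$(q-1)(c_0-c_\infty)(\be_0-\be_\infty)$.
The proof of Theorem \ref{thm:main} therefore works over every field in which $q-1\neq0$, which includes all the
cases in \cite{LDMTT}. The next lemma removes the factor $q-1$.

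\begin{lemma}\label{lem:difference}
Let $\C\subseteq A^X$ be an additive code invariant under $\PGL_2(\gf(q))$, and let $\bc\in\C$.
Then $(c_s-c_t)(\be_u-\be_v)\in\C$ for all $s,t,u,v\in X$ with $s\neq t$ and $u\neq v$.
\end{lemma}

\begin{proof}
By $2$-transitivity, applied once to $\bc$ and once to the resulting vector, we may assume that
$(s,t)=(\infty,0)$ and $(u,v)=(\infty,1)$. Consider the codeword $\bw$ with entries
\begin{equation}\label{eq:sum2}
w_x=\sum_{b\in\gf(q)}c_{x+b}-\sum_{a\in\gf(q)^*}c_{ax}.
\end{equation}
For $x\in\gf(q)^*$, the point $x+b$ runs through $\gf(q)$ and $ax$ runs through $\gf(q)^*$, so $w_x=c_0$.
Also $w_\infty=qc_\infty-(q-1)c_\infty=c_\infty$.
The map $\tau:x\mapsto x/(x-1)$ fixes $0$, interchanges $1$ and $\infty$, and permutes the remaining points,
on which $\bw$ is constant. Hence $\C$ contains
\[
\bw-\bw^\tau=(c_\infty-c_0)(\be_\infty-\be_1). \qedhere
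\]
\end{proof}

\begin{theorem}\label{thm:general}
Let $q$ be a prime power and $G=\PGL_2(\gf(q))$.
\begin{enumerate}
\item[(I)] Over any field $F$, the linear codes in $F^X$ invariant under $G$ are precisely
$\{\mathbf 0\}$, $\C_1$, $\C_1^\perp$ and $F^X$.
\item[(II)] Over any abelian group $A$, an additive code in $A^X$ invariant under $G$ is invariant under every
permutation of $X$.
\item[(III)] Let $\cB$ be a nonempty family of $k$-subsets of $X$ invariant under $G$, where $1\le k\le q$,
and let $p$ be any prime. Then $(X,\cB)$ has $p$-rank $q$ if $p$ divides $k$, and $q+1$ otherwise.
\end{enumerate}
\end{theorem}

\begin{proof}
(I) The four codes are invariant, and the only subspaces of $\C_1$ are $\{\mathbf 0\}$ and $\C_1$.
An invariant linear code with a nonconstant codeword contains every $\be_u-\be_v$ by Lemma \ref{lem:difference},
and so contains the hyperplane $\C_1^\perp$.

(II) The image of a codeword $\bc$ under the transposition of $s$ and $t$ is $\bc-(c_s-c_t)(\be_s-\be_t)$.
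This is a codeword by Lemma \ref{lem:difference}, and the transpositions generate the symmetric group.

(III) By (I), the blocks span either $\C_1^\perp$ or $\gf(p)^X$ over $\gf(p)$.
They lie in $\C_1^\perp$ exactly when $p$ divides $k$.
\end{proof}

\section{Summary and concluding remarks}

The results of this note are as follows.
\begin{itemize}
\item Theorem \ref{thm:main} derives the classification in \cite{DTT}, for all $m$ and $h$, from the single identity
(\ref{eq:sum}). The $2$-ranks of the invariant designs follow in Theorem \ref{thm:2-rank}.
\item Theorem \ref{thm:general} uses the sum (\ref{eq:sum2}) to treat all prime powers $q$, all fields, and additive
codes over all abelian groups, with no distinction between characteristics.
\end{itemize}

Both sums depend on the group acting by permutations of the coordinates alone.
They do not apply when the coordinates are also multiplied by scalars.
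This is consistent with the nontrivial codes of dimensions $4$ and $q-3$ in \cite[Section 5]{DTT},
whose sets of supports are invariant under $\PGL_2(\gf(q))$ although the codes themselves are not.

\end{document}
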